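\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\f}{{\bf f}}
\newcommand{\g}{{\bf g}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
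\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Gorenstein duality for zero loci of arbitrary dimension -- with applications to Euler numbers and real singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To any $n$ elements of an $n$-dimensional regular local ring we attach a canonical artinian Gorenstein module, whatever the dimension of their zero locus. The Witt-valued Euler class of an arbitrary section is the sum of these modules and of one canonical term supported in positive even dimensions. This gives a quadratic residual intersection formula for every excess. In the real case we prove an Eisenbud--Levine theorem for a large class of zero loci of odd dimension, and relate the signature to the Euler characteristics of real Milnor fibres. Applications are given to projective hypersurfaces and to free divisors. In particular, a free real hyperplane arrangement has equally many positive and negative chambers.
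\end{abstract}

\section{Introduction}

Since Hermite and Sylvester, real solutions of equations have been counted by signatures of quadratic forms. The local form of this principle concerns an analytic map germ $\f=(f_1,\ldots,f_n):(\R^n,0)\lra(\R^n,0)$. Let $J$ be the ideal generated by the $f_i$ in $P=\R\{x_1,\ldots,x_n\}$, and let $Z$ be its complex zero locus. If $Z$ is a point, then $P/J$ is a Gorenstein ring and the Grothendieck residue defines a non-degenerate pairing on it.

\begin{theorem}[Eisenbud--Levine \cite{EL}, Khimshiashvili \cite{Kh}]
The signature of this pairing is the local degree of $\f$.
\end{theorem}

For the gradient of a function $f$ with real Milnor fibres $F_\pm=\{\|x\|\le r,\ f=\pm\eta\}$, $0<\eta\ll r\ll1$, this degree equals both $-\widetilde\chi(F_-)$ and $(-1)^{n-1}\widetilde\chi(F_+)$, where $\widetilde\chi=\chi-1$ \cite{Ar,Kh}.

Van Straten and Warmt \cite{SW} took the step to $\dim Z=1$. They showed that $I/J$ is a Gorenstein module, where $I$ is the saturation of $J$. For functions of transverse type $A_1$ that have a morsification or depend on three variables, they proved that its signature is the mean of the two numbers above. They also found that $I/J$ need not be self-dual when $\dim Z=2$. They asked for self-dual pieces of Koszul homology in higher dimensions, and for the proper generalisation of the Eisenbud--Levine theorem.

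Later, Eisenbud and Ulrich \cite{EU} proved that $I^u/JI^{u-1}$ is dual to $I^{d+1-u}/JI^{d-u}$, with $d=\dim Z$, under conditions on the number of generators and the powers of $I$. Related dualities are in \cite{CNT,Sa,Se}. Bachmann and Wickelgren \cite{BW2} showed that for $d=1$ these forms compute Euler numbers in the Witt group. They left open the case $d>1$, where the contribution of the excess locus was not understood \cite[\S1.7]{BW2}.

The starting point of this paper is that the Koszul complex should not be cut in the ordinary way. Kashiwara \cite{Ka} has constructed a truncation of coherent complexes, indexed by half-integers, which is compatible with duality. We take the middle cohomology of the Koszul complex for this truncation.

\begin{theorem}\label{A}
Any $n$ elements $\f$ of an $n$-dimensional regular local ring determine a canonical artinian module $M(\f)$ with a non-degenerate symmetric pairing. It is $P/J$ if $\dim Z=0$ and $I/J$ if $\dim Z=1$. If $I\neq0$ is strongly Cohen--Macaulay of dimension $2m-1$ and satisfies $G_n$, it is the Eisenbud--Ulrich module $I^m/JI^{m-1}$.
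\end{theorem}

Here $G_n$ is the condition of Artin and Nagata: at each non-maximal prime $\p$ containing it, the ideal needs at most $\operatorname{ht}\p$ generators. The modules $M(\f)$ are the point contributions in a general residual intersection formula.

\begin{theorem}\label{B}
Let $s$ be any section of a vector bundle $E$ of rank $n$ on a smooth $n$-dimensional variety, in characteristic $\ne2$. In the Witt group with support in the zero locus of $s$ one has
\[ e(E,s)=\sum_p\,[M(s,p)]+[\M^\circ]. \]
The sum is finite, and $\M^\circ$ is a canonical self-dual complex whose support has only components of positive even dimension.
\end{theorem}

We call $s$, or $\f$, \emph{odd} if $\M^\circ=0$. This always holds if $\dim Z\le1$. It also holds if, outside finitely many points, $Z$ has odd dimension and is a local complete intersection, or Cohen--Macaulay of codimension two, or Gorenstein of codimension three. For a local complete intersection of even dimension we express $\M^\circ$ through the excess bundle. This answers the question of \cite{BW2}.

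In the real case let $\sigma(\f)$ be the signature of $M(\f)$. Our main result is the following.

\begin{theorem}\label{C}
Let $\f:(\R^n,0)\lra(\R^n,0)$ be odd.
\begin{enumerate}
\item[(i)] If the origin is an isolated real zero, then $\sigma(\f)=\deg(\f)$.
\item[(ii)] If $J$ satisfies $G_n$, then for almost every $v\in\R^n$
\[ 2\sigma(\f)=\deg(\f+\e v)+\deg(\f-\e v). \]
The degrees are taken on a sphere of radius $r$, with $0<\e\ll r\ll1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Dthm}
If the gradient of $f\in P$ is odd and its jacobian ideal satisfies $G_n$, then
\[ 2\sigma(\nabla f)=-\widetilde\chi(F_-)+(-1)^{n-1}\widetilde\chi(F_+). \]
\end{theorem}

The critical locus may have any odd dimension and non-isolated singularities of its own. The lowest case, that of a curve of transverse type $A_1$, is the formula conjectured in \cite{SW}. Neither hypothesis can be dropped (Example \ref{sharp}). As applications, we extend the signature theorem of \cite{SW} for nodal plane curves to hypersurfaces in $\P^{2m}$ with normal crossings or other free quasi-homogeneous singularities, and we obtain a topological obstruction to freeness.

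\begin{theorem}\label{E}
If $f\in P$ defines a locally quasi-homogeneous free divisor, then $\chi(F_+)=\chi(F_-)$. In particular, the equation of a non-empty free arrangement of real hyperplanes is positive on exactly half of the chambers.
\end{theorem}

The paper is organised as follows. Section 2 recalls Kashiwara's truncation. In Sections 3 and 4 we construct and compute $M(\f)$, and Section 5 treats Euler numbers. Section 6 compares $M(\f)$ with the zeros of a perturbation of $\f$. The applications to real hypersurfaces follow in Section 7.

\section{Duality for complexes}

Let $(P,\m)$ be a regular local ring of dimension $n$, and write $\dim\p$ for $\dim P/\p$. Let $\D$ be the bounded derived category of finitely generated $P$-modules, with the duality $\DD X=\RHom(X,P[n])$. For $c\in\frac12\Z$ put
\begin{align*}
\D^{\le c}&=\{X \mid H^i(X_\p)=0 \text{ for all $\p$ and all } i>c-\tfrac12\dim\p\},\\
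\D^{\ge c}&=\{X \mid H^i_\p(X_\p)=0 \text{ for all $\p$ and all } i<c-\tfrac12\dim\p\},
\end{align*}
and $\D^c=\D^{\le c}\cap\D^{\ge c}$. This is a self-dual variant of the perverse coherent t-structures of Deligne and Arinkin--Bezrukavnikov \cite{AB}. Our index $c$ is that of \cite{Ka} plus $n/2$.

\begin{theorem}[Kashiwara {\cite[\S\S1, 4]{Ka}}]\label{kash}
The functor $\DD$ exchanges $\D^{\le c}$ and $\D^{\ge-c}$. One has $\Hom(\D^{\le c},\D^{\ge c'})=0$ for $c<c'$. Every $X$ lies in a unique and functorial triangle
\[ \tau^{\le c}X\lra X\lra\tau^{\ge c+1/2}X \]
with outer terms in $\D^{\le c}$ and $\D^{\ge c+1/2}$.
\end{theorem}

We put $\HH^c=\tau^{\le c}\tau^{\ge c}=\tau^{\ge c}\tau^{\le c}$, so that $\DD\HH^c=\HH^{-c}\DD$. These functors are $P$-linear and commute with localisation. They exist in the same way on a smooth variety. Ordinary truncations are written $\tr^{\le i}$ and $\tr^{>i}$. The following facts are read off from the definitions.

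\begin{remark}\label{facts}
(i) Objects of $\D^{\le1/2}$ have $H^i=0$ for $i>0$, and objects of $\D^{\le-1/2}$ have $H^i=0$ for $i\ge0$. For objects of $\D^{\le0}$ the module $H^0$ has finite length. Objects of $\D^{\ge0}$ have $H^i_\m=0$ for $i<0$, and objects of $\D^{\ge1/2}$ have $H^i_\m=0$ for $i\le0$.

(ii) If $N$ is a Cohen--Macaulay module of dimension $d$, then $N[i]\in\D^{d/2-i}$.

(iii) At a generic point $\p$ of its support, an object of $\D^c$ is concentrated in degree $c-\frac12\dim\p$. So all components of the support have dimension $\equiv2c$ modulo $2$. An object of $\D^0$ supported at $\m$ is a module of finite length.
\end{remark}

A \emph{form} on $X$ is a symmetric morphism $X\otimes^LX\to P[n]$, or equivalently a self-adjoint morphism $X\to\DD X$. It is \emph{non-degenerate} if the latter is an isomorphism. By local duality, a form on a module $N$ of finite length is a symmetric $P$-bilinear map $N\times N\to H^n_\m(P)$.

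\begin{lemma}\label{descent}
A form on $X$ induces a unique form on $\HH^0X$ with the same pull-back to $\tau^{\le0}X$. It is natural in $X$, and it is non-degenerate if the form on $X$ is. The same holds for $\HH^{1/2}$ and forms with values in $P[n-1]$.
\end{lemma}

\begin{proof}
For $Y=\tau^{\le0}X$ we have $\DD Y\in\D^{\ge0}$. By adjunction,
\[ \Hom(Y,\DD Y)=\Hom(\HH^0Y,\HH^0\DD Y)=\Hom(\HH^0X,\DD\HH^0X), \]
compatibly with taking adjoints. The induced map is $\HH^0$ of $X\to\DD X$. For the last statement use the duality $\DD[-1]$, which exchanges $\D^{\le c}$ and $\D^{\ge1-c}$.
\end{proof}

\begin{definition}
A complex $X$ is \emph{odd} if $\HH^0X$ is supported at $\m$. In that case $\HH^0X$ is the module $H^0(\tau^{\le0}X)$.
\end{definition}

The functor $\HH^0$ is not cohomological, but the following remains.

\begin{lemma}\label{exact}
Let $X\to Y\to W$ be a triangle of odd complexes with $X\in\D^{\le0}$. Then $\HH^0X\to\HH^0Y\to\HH^0W\to0$ is exact.
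\end{lemma}

\begin{proof}
The first map factors through $\tau^{\le0}Y$. The cone $W'$ of $X\to\tau^{\le0}Y$ lies in $\D^{\le0}$, and the octahedral axiom gives a triangle $W'\to W\to\tau^{\ge1/2}Y$. Hence $W'=\tau^{\le0}W$. Now take ordinary cohomology and use $H^1(X)=0$.
\end{proof}

When $2$ is invertible, complexes with a non-degenerate form and with support in a closed set $Y$ define Balmer's Witt group $W^n_Y$ \cite{Ba}. We recall algebraic surgery.

\begin{theorem}[\cite{Ra}, {\cite[Thm.~4.20]{Ba}}, \cite{CDH}]\label{surgery}
Let $X$ have a non-degenerate form whose pull-back along $L\to X$ is zero, and assume $\Hom(L,\DD L[-1])=0$. Let $L^\perp$ be the fibre of $X\to\DD L$, and let $X'$ be the cone of the unique lift $L\to L^\perp$. Then $X'$ has a non-degenerate form with the same pull-back to $L^\perp$ as that of $X$. If $L$ and $X$ are supported in $Y$, then $[X']=[X]$ in $W^n_Y$.
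\end{theorem}

\begin{corollary}\label{witt}
If $X$ has a non-degenerate form and support in $Y$, then $[X]=[\HH^0X]$ in $W_Y^n$. Likewise $[X]=[\HH^{1/2}X]$ for forms with values in $P[n-1]$.
\end{corollary}

\begin{proof}
Take $L=\tau^{\le-1/2}X$. Then $\DD L=\tau^{\ge1/2}X$ and $L^\perp=\tau^{\le0}X$, and the hypotheses hold by Theorem \ref{kash}. In the second case take $L=\tau^{\le0}X$.
\end{proof}

This is the coherent analogue of a familiar reduction for self-dual constructible complexes, see \cite{ScW}.

\section{The Gorenstein module of a sequence}

Let $\f=f_1,\ldots,f_n$ be any elements of $P$, and put $J=(\f)$ and $Z=V(J)$. Let $K=K(\f)$ be the Koszul complex, with $K_i=\bigwedge^iP^n$ in degree $-i$, cycles $\mathcal Z_i$ and homology $H_i$. The exterior product, followed by the projection $K\to K_n[n]=P[n]$, is a non-degenerate form on $K$.

\begin{definition}
We put $\M=\HH^0(K)$ and
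\[ M(\f)=\operatorname{Im}\bigl(H^0_\m(\M)\lra H^0(\M)\bigr). \]
The sequence $\f$ is \emph{odd} if $K$ is odd. In that case $M(\f)=\M$.
\end{definition}

\begin{theorem}\label{gor}
The module $M(\f)$ has finite length and carries a canonical non-degenerate symmetric pairing with values in $H^n_\m(P)$. Let $I$ be the saturation of $J$. If $\dim Z\le2$, then $M(\f)\subset I/J$. If $\dim Z\le1$, then $\f$ is odd and $M(\f)=I/J$.
\end{theorem}

\begin{proof}
By Lemma \ref{descent}, $\M\cong\DD\M$. So $N=H^0_\m(\M)$ is the Matlis dual of $H^0(\M)$, and both have finite length. As $H^i_\m(\M)=0$ for $i<0$, there is a natural morphism $N\to\M$. Pull the form back to $N$. Its adjoint is the natural map $N\to H^0(\M)=\DD N$. Hence $M(\f)$ is the quotient of $N$ by the radical of this form.

Let $\dim Z\le2$, and let $X$ be the fibre of $K\to P/I$. Its cohomology is $I/J$ in degree $0$ and $H_i$ in degree $-i<0$, so $X\in\D^{\le0}$. As $P/I$ has no $\m$-torsion, it lies in $\D^{\ge1/2}$. Thus $X=\tau^{\le0}K$ and $H^0(\M)=I/J$. If $\dim Z\le1$, then $\tr^{\le-1}X\in\D^{\le-1/2}$, and so $\M=I/J$.
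\end{proof}

\begin{remark}\label{graded}
(i) For $P=k[[x]]$ or $\R\{x\}$ we compose with the residue $H^n_\m(P)\to k$ and obtain a non-degenerate $k$-valued pairing. We fix its sign so that $M(x_1,\ldots,x_n)=\langle1\rangle$. For a regular sequence this is the residue pairing. For $k=\R$ its signature is denoted by $\sigma(\f)$.

(ii) Let the $f_i$ be homogeneous of degrees $e_i$, and put $T=\sum(e_i-1)$. By functoriality the substitution $x\mapsto\lambda x$ acts on $M(\f)$, and it multiplies the pairing by $\lambda^T$. So degree $a$ is paired with degree $T-a$, and only degree $T/2$ contributes to the signature.
\end{remark}

\section{Zero loci of odd dimension}

We consider two conditions on the primes $\p$ with $J\subset\p\neq\m$.
\begin{itemize}
\item[$(C_d)$] Every non-zero $(H_i)_\p$ is Cohen--Macaulay of dimension $d-\dim\p$.
\item[$(G_n)$] The ideal $J_\p$ is generated by at most $\operatorname{ht}\p$ elements.
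\end{itemize}
Nothing is required at $\m$. The first condition says that off $\m$ the ideal $J$ is strongly Cohen--Macaulay of pure dimension $d$. Complete intersections, Cohen--Macaulay ideals of codimension two and Gorenstein ideals of codimension three are strongly Cohen--Macaulay \cite{Hu}. Both conditions are statements about supports of $\Ext$-modules and about Fitting ideals. For $P=\R\{x\}$ they can therefore be tested at the complex points $x\neq0$ near the origin.

\begin{proposition}\label{scm}
Assume $(C_d)$. Off $\m$ one has $\HH^{d/2-i}K=H_i[i]$ for all $i\in\Z$, and the other $\HH^cK$ vanish. In particular $\f$ is odd if $d$ is odd. If $d$ is odd and $(C_d)$ holds at $\m$ as well, then $M(\f)=0$.
\end{proposition}

\begin{proof}
By Remark \ref{facts}(ii), the complexes $\tr^{\le-i}K$ and $\tr^{>-i}K$ lie in $\D^{\le d/2-i}$ and $\D^{\ge d/2-i+1}$ wherever the condition holds.
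\end{proof}

\begin{proposition}\label{loccoh}
Assume $(C_{2m-1})$ with $1\le 2m-1\le n$. Then
\[ M(\f)\cong H^{m-1}_\m\bigl(\operatorname{coker}(K_m\to K_{m-1})\bigr). \]
If $m+1<n$, this is $H^{m+1}_\m(\mathcal Z_m)$.
\end{proposition}

\begin{proof}
Let $Q$ be the cokernel, and put $X=\tr^{>-m}K=(Q\to K_{m-2}\to\cdots\to K_0)$. As $\tr^{\le-m}K\in\D^{\le-1/2}$, we have $\tau^{\ge0}K=\tau^{\ge0}X$. By Proposition \ref{scm}, $\tau^{\le-1/2}X$ is supported at $\m$, and its cohomology lies in negative degrees. Hence
\[ M(\f)=H^0_\m(\tau^{\ge0}K)=H^0_\m(X)=H^{m-1}_\m(Q). \]
The last equality and the last statement hold because the $K_i$ have depth $n$.
\end{proof}

For a second description, let $I_j$ be the saturation of $J^j$, with $I_j=P$ for $j\le0$.

\begin{theorem}\label{powers}
Let $J\neq0$ satisfy $(C_{2m-1})$ and $(G_n)$, and assume $\depth P/I_j>m-j$ for $1\le j\le m$. Then
\[ M(\f)=I_m/JI_{m-1}. \]
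The pairing is the multiplication, followed by a canonical map $I_{2m}/JI_{2m-1}\to H^n_\m(P)$.
\end{theorem}

\begin{proof}
Let $K^{(u)}\subset K$ be the subcomplex with terms $I_{u-i}K_i$. Koszul complexes modified in this way also occur in \cite{BW2}. We claim that
\begin{equation}\label{strand}
K^{(u)}\cong\tr^{\le-u}K\quad\text{off }\m.
\end{equation}
Clearly $H_i(K^{(u)})=H_i$ for $i\ge u$. Localise at a prime $\p\ne\m$ containing $J$. For $i<u$, the module $H_i(K^{(u)})$ is then the part of degree $u$ of $\operatorname{Tor}_i^{P[T]}(\bigoplus J^j,P)$, where $P[T]=P[T_1,\ldots,T_n]$. The localised ideal is strongly Cohen--Macaulay and satisfies the bound on generators at all primes. By a theorem of Herzog, Simis and Vasconcelos \cite{HSV}, its Rees algebra $\bigoplus J^j$ is therefore resolved by the approximation complex. This complex has terms $\mathcal Z_i\otimes P[T](-i)$ and differentials linear in $T$. So $\operatorname{Tor}_i$ is concentrated in degree $i$, which proves \eqref{strand}.

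It follows that $K^{(m)}\in\D^{\le0}$, and that $K/K^{(m)}\in\D^{\ge1/2}$ off $\m$. The term of $K/K^{(m)}$ in degree $j-m$ is a sum of copies of $P/I_j$. So the assumption on depth gives $H^i_\m(K/K^{(m)})=0$ for $i\le0$. Thus $K^{(m)}=\tau^{\le0}K$, and $M(\f)=H^0(K^{(m)})=I_m/JI_{m-1}$.

The form on $K^{(m)}$ factors as $K^{(m)}\otimes^LK^{(m)}\to K^{(2m)}\to P[n]$. Since $H_i=0$ for $i>\dim Z$, the complex $K^{(2m)}$ is supported at $\m$ by \eqref{strand}. By local duality the second map factors uniquely through $H^0(K^{(2m)})=I_{2m}/JI_{2m-1}$. The uniqueness in Lemma \ref{descent} gives the description of the pairing.
\end{proof}

\begin{corollary}\label{eu}
Let $J\subset I\neq0$ with $I/J$ of finite length. Assume that $I$ is strongly Cohen--Macaulay of dimension $2m-1$ and satisfies $G_n$. Then $\f$ is odd and $M(\f)=I^m/JI^{m-1}$, and the pairing factors through the multiplication into $I^{2m}/JI^{2m-1}$.
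\end{corollary}

\begin{proof}
For $1\le j\le 2m-1$ one has $\depth P/I^j\ge2m-j$ \cite[2.10]{Ul}. So $I_j=I^j$ for $j\le m$, and Theorem \ref{powers} applies.
\end{proof}

This completes the proof of Theorem \ref{A}. In the situation of the corollary, the self-duality is due to \cite{EU}. What is new is that the module is the middle cohomology of the Koszul complex.

\section{Application to Euler numbers}

Let $X$ be smooth of pure dimension $n$ over a field $k$ of characteristic $\neq2$. Let $s$ be a section of a vector bundle $E$ of rank $n$, with zero scheme $Z$. Its Koszul complex $K$ has a non-degenerate form with values in $\det E^\vee[n]$. The class of this form is the Euler class $e(E,s)\in W^n_Z(X,\det E^\vee)$.

Put $\M=\HH^0K$, and let $\Sigma$ be the finite support of the sheaf $H^0(\M)$. For a closed point $p$, let $M(s,p)$ be the module of Section 3 for the ring $\mathcal O_{X,p}$. It vanishes for $p\notin\Sigma$. The following is the precise form of Theorem \ref{B}.

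\begin{theorem}\label{euler}
Let $j:U\to X$ be the complement of a finite set of closed points containing $\Sigma$. The complex $\M^\circ=\tr^{\le-1}Rj_*j^*\M$ is coherent and independent of $U$. It carries a non-degenerate form, and
\[ e(E,s)=\sum_p\,[M(s,p)]+[\M^\circ]. \]
All components of its support have positive even dimension. It vanishes if and only if $s$ is odd at every point.
\end{theorem}

\begin{proof}
By Corollary \ref{witt}, $e(E,s)=[\M]$. Put $N=H^0_\Sigma(\M)$ and $M=\bigoplus M(s,p)$. Give $\M\oplus M$ the form of $\M$ and the negative of the form of $M$. This form pulls back to zero under the natural map $N\to\M\oplus M$. Surgery yields a self-dual complex $\M'$ with $[\M']=[\M]-[M]$, which equals $\M$ outside $\Sigma$.

The map $H^0(\M)\to\DD N$ is an isomorphism. So $N^\perp$ has no cohomology in positive degrees, and $H^0(N^\perp)\cong M$ by the second projection. As $N\to M$ is onto, $H^i(\M')=0$ for $i\ge0$. By duality, $H^i_p(\M')=0$ for $i\le0$ at every closed point $p$. The triangle
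\[ R\Gamma_{X\setminus U}\M'\lra\M'\lra Rj_*j^*\M \]
now shows that $\M'=\M^\circ$. Moreover $\M^\circ\in\D^0$ and $H^0(\M^\circ)=0$, so the remaining assertions follow from Remark \ref{facts}(iii).
\end{proof}

Suppose that $X$ is proper and $E$ is relatively oriented, so that $\omega_X\otimes\det E\cong L^{\otimes2}$. The Witt class of the Euler number $n(E)\in GW(k)$ is that of the Serre duality form on $H^0(X,K\otimes L)$, for any section $s$ \cite{BW1}. Together with the rank $\deg c_n(E)$, it determines $n(E)$.

\begin{corollary}
Assume that outside finitely many points $Z$ is a local complete intersection of pure dimension $d>0$, with excess bundle $\mathcal E$. Choose $U$ so that it avoids these points. Then in $W(k)$
\[
n(E)=\begin{cases}
\ \sum_p[M(s,p)] & \text{if $d$ is odd},\\[2pt]
\ \sum_p[M(s,p)]+\bigl[H^m\bigl(X,\,L\otimes\tr^{\le m-1}Rj_*\textstyle\bigwedge^m\mathcal E^\vee\bigr)\bigr] & \text{if } d=2m.
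\end{cases}
\]
The same holds in the strongly Cohen--Macaulay case, with $H_m$ in place of $\bigwedge^m\mathcal E^\vee$.
\end{corollary}

\begin{proof}
By Proposition \ref{scm}, $j^*\M$ is $0$ or $H_m[m]$, respectively. For a local complete intersection one has $H_m=\bigwedge^m\mathcal E^\vee$. Now push Theorem \ref{euler} forward to $k$.
\end{proof}

Under the hypotheses of Corollary \ref{eu}, the Witt class of the Euler number is thus the sum of the Eisenbud--Ulrich forms on $I^m/JI^{m-1}$. The case $m=1$ is the theorem of \cite{BW2}.

\section{Behaviour under perturbation}

From now on $P=\R\{x_1,\ldots,x_n\}$ and $\f(0)=0$. Put $R=\R\{x,\e\}$ and $S=\R\{\e\}$. For $\g\in P^n$ we consider the sequence $\f+\e\g$ in $R$, and its Jacobian determinant $\Delta$ with respect to $x$. We identify $Z$ with $V(J,\e)$.

\begin{definition}
We call $\g$ \emph{regular} if $V(\f+\e\g)=Z\cup\Gamma$, where $\Gamma$ is a complex germ of dimension $\le1$ on which $\e$ and $\Delta$ vanish at most at the origin. We call a regular $\g$ \emph{transversal} if the ideal
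\begin{equation}\label{ideal}
J+\Bigl(\ \sum r_ig_i\ \Big|\ \sum r_if_i=0\ \Bigr)
\end{equation}
has no complex zeros outside the origin.
\end{definition}

For regular $\g$, let $\deg_\pm$ be the sum of the signs of $\Delta$ over the real half-branches of $\Gamma$ on which $\pm\e>0$. This is the degree of $\f+\e\g$ on a sphere of radius $r$, for $0<\pm\e\ll r\ll1$.

\begin{lemma}\label{generic}
Let $\mathcal G$ be the space of constant maps, or the space of gradients of quadratic forms. Almost all $\g\in\mathcal G$ are regular. If $(G_n)$ holds, almost all are transversal.
\end{lemma}

\begin{proof}
Let $W\to\mathcal G_\C$ be a holomorphic map. Write $W$ as a countable union of manifolds on which the map has constant rank. Where the rank is not $\dim\mathcal G$, the image meets $\mathcal G$ in a set of measure zero. So for almost all real $\g$ the fibre has dimension at most $\dim W-\dim\mathcal G$, and $\g$ is a regular value if $W$ is smooth.

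We work in a small complex ball. For $x\ne0$ the evaluation $\g\mapsto\g(x)$ maps $\mathcal G_\C$ onto $\C^n$. Hence the set of $(x,\e,\g)$ with $x\neq0$, $\e\ne0$ and $\f(x)+\e\g(x)=0$ is smooth of dimension $\dim\mathcal G+1$. For almost all $\g$, the map $\f+\e\g$ is thus a submersion along its zeros with $x\neq 0$, $\e\neq0$, and these form a curve. The function $\e$ is a local coordinate at the points of this curve near the origin, so $\Delta\ne0$ there. The line $x=0$ has to be considered only for $\g=\nabla q$. On it $\Delta\neq0$ for small $\e\ne0$, provided $q$ is non-degenerate. So almost all $\g$ are regular.

Suppose $J$ has $\mu$ minimal generators at $z\in Z\setminus0$. The values at $z$ of the syzygies of $\f$ form a space of dimension $n-\mu$. So the vanishing of \eqref{ideal} at $z$ imposes $n-\mu$ independent linear conditions on $\g$. By $(G_n)$, these points $z$ form a set of dimension at most $n-\mu$. The set of pairs $(z,\g)$ for which \eqref{ideal} vanishes at $z\ne0$ therefore has dimension at most $\dim\mathcal G$. For almost all $\g$, the analytic set defined by \eqref{ideal} is then discrete.
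\end{proof}

Together with this lemma, the next theorem contains Theorem \ref{C}.

\begin{theorem}\label{main}
Let $\g$ be regular.
\begin{enumerate}
\item[(i)] If $\f$ is odd and has an isolated real zero, then $\sigma(\f)=\deg(\f)$.
\item[(ii)] If $\f$ is odd and $\g$ is transversal, then $2\sigma(\f)=\deg_++\deg_-$.
\item[(iii)] If $(C_d)$ holds with $d$ even and $\g$ is transversal, then $\deg_+=\deg_-$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. We apply Section 2 to the ring $R$, of dimension $n+1$, and $\m$ now denotes its maximal ideal. Put
\[ X^\vee=\RHom(X,R[n]),\qquad X/\e=X\otimes K(\e). \]
A form on $X$ with values in $R[n]$ gives a form on $X/\e$ with values in $R[n+1]$. Let
\[ A=K(\f+\e\g),\qquad B=\HH^{1/2}A. \]
Both have non-degenerate forms with values in $R[n]$. A change of generators of determinant one gives $A/\e\cong K(\f,\e)$. This is quasi-isomorphic to the complex of $P$-modules $K(\f)$. Restriction of scalars along $R\to P$ preserves $\D^{\le c}$, $\D^{\ge c}$ and $\DD$. So for odd $\f$ the complex $A/\e$ is odd, and
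\[ M(\f)=\HH^0(A/\e). \]

We need the relative residue for $R$ over $S$, see \cite[III.9]{Ha}, \cite{SS} and \cite[\S5]{SW}. Call a finitely generated $R$-module $\Lambda$ a \emph{lattice} if it is supported on $\Gamma$ and has no $\e$-torsion. A lattice is free of finite rank over $S$, and the residue gives a natural isomorphism
\[ \Lambda^\vee=\Ext^n_R(\Lambda,R)\cong\Hom_S(\Lambda,S). \]
So a form on $\Lambda$ with values in $R[n]$ becomes an $S$-valued symmetric form $b$. We write $\sign_0b$ for its signature at $\e=0$, and $\sign_\pm b$ for its signature at small $\pm\e>0$. Base change and the trace formula for residues say the following.
\begin{itemize}
\item[(R1)] The real pairing on $\Lambda/\e=\Lambda/\e\Lambda$ is $b$ modulo $\e$.
\item[(R2)] At a generic point $\gamma$ of the curve $\Gamma$, the Koszul form on $A_\gamma=k(\gamma)$ becomes $(u,w)\mapsto\operatorname{Tr}(uw/\Delta)$, where the trace is taken down to the fraction field of $S$.
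\end{itemize}
By the theorem of Hermite and Sylvester, the sum of the forms in (R2) has $\sign_\pm=\deg_\pm$. This way of counting half-branches is in the spirit of \cite{MS}.

The identifications just made are fixed up to signs that depend only on $n$. We suppress them. They could only change (i) and (ii) by a common factor $\pm1$ independent of $\f$ and $\g$, and the identity map shows that this factor is $+1$.

Assume that $\g$ is transversal. For a syzygy $(r_i)$ of $\f$ we have $\sum r_i(f_i+\e g_i)=\e\sum r_ig_i$. So $\e\in(\f+\e\g)R_\p$ for every $\p\in Z$ other than $\m$. A Koszul complex is annihilated up to homotopy by its ideal. Hence
\begin{equation}\label{key}
\text{$\e$ acts as zero on $A_\p$ for every prime $\p\neq\m$ containing $\e$.}
\end{equation}
By functoriality the same holds for every truncation of $A$.

\begin{proposition}\label{step1}
If $\f$ is odd and $\g$ is transversal, then $B/\e$ is odd and $\sigma(\f)=\sign\HH^0(B/\e)$.
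\end{proposition}

\begin{proof}
Let $Y$ be $A$ or a truncation of $A$, and let $\p\ne\m$. If $\e\notin\p$, then $(Y/\e)_\p=0$. If $\e\in\p$, then $(Y/\e)_\p\cong Y_\p\oplus Y_\p[1]$ by \eqref{key}. Taking $Y=A$ shows that $\HH^0A$ and $\HH^1A$ vanish at the primes of the second kind. So do $\HH^0Y$ and $\HH^1Y$, and therefore $Y/\e$ is odd.

Put $A_0=\tau^{\le0}A$, $A_1=\tau^{\le1/2}A$ and $A_2=\tau^{\ge1/2}A$. There are triangles
\[ A_0/\e\lra A_1/\e\lra B/\e,\qquad A_0/\e\lra A/\e\lra A_2/\e. \]
Lemma \ref{exact} applies to both, because $A_0/\e\in\D^{\le0}$. The forms on $A$ and $B$ have the same pull-back to $A_1$. So the two maps
\[ M(\f)=\HH^0(A/\e)\stackrel{\alpha}{\longleftarrow}\HH^0(A_1/\e)\stackrel{\beta}{\lra}\HH^0(B/\e) \]
preserve the pairings. By the first triangle $\beta$ is onto. Hence $\HH^0(B/\e)$ has the same signature as $V=\operatorname{Im}\alpha$.

The adjoint of $A_1\to A$ is $A\to A_1^\vee=A_2$. As $\HH^0$ commutes with duality, $V^\perp$ is the kernel of $\HH^0(A/\e)\to\HH^0(A_2/\e)$. By the second triangle this is the image of $\HH^0(A_0/\e)$. Since $A_0\to A$ factors through $A_1$, we get $V^\perp\subset V$. Thus $V$ has the same signature as $M(\f)$.
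\end{proof}

\begin{proposition}\label{step2}
Let $\g$ be transversal. Then $\Lambda=H^0_\Gamma(B)$ is a lattice, and there is a natural morphism $\iota:\Lambda\to B$. Its cone $C$ lies in $\D^{1/2}$ and is annihilated by $\e$. The pulled-back form $b$ satisfies
\[ \sign_\pm b=\deg_\pm,\qquad 2\sign_0b=\deg_++\deg_-. \]
\end{proposition}

\begin{proof}
At the generic points of the curve $\Gamma$ we have $B_\gamma=A_\gamma=k(\gamma)$. Consider the triangle
\[ R\Gamma_\m B\lra R\Gamma_\Gamma B\lra\bigoplus_\gamma k(\gamma). \]
Since $H^i_\m(B)=0$ for $i\le0$, we find $H^i_\Gamma(B)=0$ for $i<0$. This gives $\iota$, and every morphism to $B$ from a module supported on $\Gamma$ factors through $\iota$. We also find $\Lambda\subset\bigoplus k(\gamma)$ and $\Lambda_\gamma=k(\gamma)$. The inclusion factors through $H^0(B)$, so $\Lambda$ is finitely generated. Thus $\Lambda$ is a lattice, and $\sign_\pm b=\deg_\pm$ by (R2).

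The complex $C$ vanishes at the primes not containing $\e$, and it equals $B$ at the other primes $\p\ne\m$. By the definition of $\Lambda$ we have $H^i_\m(C)=H^i_\Gamma(C)=0$ for $i\le0$. So $C\in\D^{\ge1/2}$. As $B$ and $\Lambda[1]$ lie in $\D^{\le1/2}$, we get $C\in\D^{1/2}$. In particular $\RHom(C,C)$ has no cohomology in negative degrees. The $\m$-torsion of $\Hom(C,C)$ is therefore
\[ H^0_\m\RHom(C,C)=\Hom(C,R\Gamma_\m C). \]
This group vanishes, because $C$ has cohomology in degrees $\le0$ and $R\Gamma_\m C$ in degrees $\ge1$. By \eqref{key}, the element $\e\cdot\mathrm{id}_C$ is $\m$-torsion. So it is zero.

Consequently $\e\cdot\mathrm{id}_B=\iota\rho$ for some $\rho:B\to\Lambda$. Then also $\rho\iota=\e$, as one checks at the points $\gamma$. Identify $B^\vee$ with $B$, so that $b=\iota^\vee\iota:\Lambda\to\Lambda^\vee$. The morphism $\rho^\vee:\Lambda^\vee\to B$ factors as $\iota\kappa$, and
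\[ b\kappa=\iota^\vee\rho^\vee=(\rho\iota)^\vee=\e. \]
So the cokernel of $b$ is annihilated by $\e$. Diagonalising over the discrete valuation ring $S$, we get $b=b_0\perp\e b_1$ with $b_0$ and $b_1$ unimodular. Then $\sign_0b=\sign b_0$ and $\sign_\pm b=\sign b_0\pm\sign b_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(ii) By Proposition \ref{step2}, $C/\e\cong C\oplus C[1]$, and so $\HH^0(C/\e)=0$. Apply Lemma \ref{exact} to $\Lambda/\e\to B/\e\to C/\e$. It shows that $\Lambda/\e\Lambda\to\HH^0(B/\e)$ is onto, and this map preserves the pairings. By Proposition \ref{step1} and (R1) we get $\sigma(\f)=\sign_0b$. Now use the last formula of Proposition \ref{step2}.

(iii) Let $\p\neq\m$ contain $\e$. By \eqref{key}, $B_\p$ is a direct summand of $\HH^{1/2}(A/\e)_\p$, which vanishes by Proposition \ref{scm}. So $C\in\D^{1/2}$ is supported at $\m$, and $C=0$ by Remark \ref{facts}(iii). Hence $b$ is unimodular and $\sign_+b=\sign_-b$.

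(i) By the real Nullstellensatz for $\R\{x\}$ \cite{Ri}, no prime $\p\neq\m$ of $Z$ has a formally real residue field. So the groups $W(k(\p))$ are torsion. Witt groups with support in a subset of $Z\setminus\{\m\}$ have finite filtrations by subquotients of sums of these groups \cite{BaW}. By the localisation sequence \cite{Ba}, the maps
\[ W^n_\Gamma(R)\lra W^n_{Z\cup\Gamma}(R),\qquad \Z=W^{n+1}_{\m}(R)\lra W^{n+1}_Z(R) \]
have torsion kernel and cokernel. So for some integer $t>0$ the class $t[A]$ is represented by a complex supported on $\Gamma$. By Corollary \ref{witt} we may take this complex in $\D^{1/2}$. It is then concentrated in degree $0$ at the points $\gamma$ and has $H^i_\m=0$ for $i\le0$. So it is a lattice $\Lambda$, with a unimodular form $b$.

Localising at the points $\gamma$ and using (R2) gives $\sign_+b=t\deg_+$. Tensoring with $K(\e)$ gives $t[M(\f)]=t[A/\e]=[\Lambda/\e\Lambda]$ in $W_Z^{n+1}(R)$. The second map above is injective, so
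\[ t\,\sigma(\f)=\sign_0b=\sign_+b=t\deg_+. \]
Finally $\deg_+=\deg(\f)$, because the real zero is isolated.
\end{proof}

\section{Application to real hypersurface singularities}

\subsection{A signature theorem for functions}

Let $f\in P$ have a critical point at the origin, with $f(0)=0$. We write $\sigma(f)$ for $\sigma(\nabla f)$ and $J_f$ for the jacobian ideal. It is classical that $F_\pm$ has the homotopy type of $\{\pm f>0\}$ intersected with a small sphere, and that this does not depend on the euclidean structure, cf.\ \cite{Mi}. The next lemma is a variant of an argument of Szafraniec \cite{Sz}.

\begin{lemma}\label{morse}
Let $q$ be a positive definite quadratic form such that $\g=\nabla q$ is regular for $\nabla f$. Then $\deg_+=-\widetilde\chi(F_-)$ and $\deg_-=(-1)^{n-1}\widetilde\chi(F_+)$.
\end{lemma}

\begin{proof}
We may assume $\nabla q=x$. Let $S_r$ be a small sphere. At a critical point of $f|S_r$ we have $\nabla f=\lambda x$, and $\sign\lambda=\sign f$ by the curve selection lemma. As $f|S_r$ has finitely many critical values, the critical points with $f<0$ form a compact set. So for small $\e>0$ the field $\nabla f+\e x$ has no zero on $S_r$, and it is a negative multiple of $x$ exactly on this set.

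By Morse's formula for vector fields on a ball \cite{Mo}, $1-\deg_+$ is the total index of the tangential field $\nabla(f|S_r)$ along this set. For small $\delta>0$, the tangential field points outwards on the boundary of $\{f\le-\delta\}\cap S_r$. By the Poincar\'e--Hopf theorem, $1-\deg_+=\chi(\{f\le-\delta\}\cap S_r)=\chi(F_-)$. The second formula follows by applying the first to $-f$.
\end{proof}

\begin{theorem}\label{milnor}
Assume that $J_f$ satisfies $(G_n)$.
\begin{enumerate}
\item[(i)] If $\nabla f$ is odd, for example if $(C_d)$ holds with $d$ odd, then
\[ 2\sigma(f)=-\widetilde\chi(F_-)+(-1)^{n-1}\widetilde\chi(F_+). \]
\item[(ii)] If $(C_d)$ holds with $d$ even, then $\widetilde\chi(F_+)=(-1)^n\widetilde\chi(F_-)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{generic} there is a positive definite $q$ for which $\nabla q$ is transversal. Combine Theorem \ref{main} with Lemma \ref{morse}.
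\end{proof}

\begin{example}
Let $f$ be the determinant of a symmetric $3\times3$ matrix, so $n=6$. The critical locus is the cone over the Veronese surface. It is Cohen--Macaulay of dimension three and smooth off the origin. Theorem \ref{powers} gives $M=J_f^{(2)}/J_f^2$, which is one-dimensional and spanned by $f$. Each of $F_\pm$ is homotopy equivalent to the disjoint union of a point and $\P^2(\R)$. Hence $\sigma(f)=-1$.
\end{example}

\begin{example}\label{sharp}
Let $f=q^2$ with $q=x^2+y^2+z^2$. Then $J_f=q\,(x,y,z)$ satisfies $(G_n)$ and $(C_2)$. The module $I/J_f$ is concentrated in degree $2$, while $T=6$ in Remark \ref{graded}. So $M=0$ by Theorem \ref{gor}. But $\nabla f$ has an isolated real zero of degree $1$, and $\chi(F_+)-\chi(F_-)=2$. Thus oddness is needed in Theorems \ref{C} and \ref{Dthm}. The sextic $(x^2+y^2)^3-4x^2y^2z^2$, which is computed in \cite[\S6.2]{SW}, shows that $(G_n)$ is needed as well.
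\end{example}

\subsection{Free divisors and arrangements}

A reduced complex hypersurface is \emph{locally quasi-homogeneous} if near each of its points it has a weighted homogeneous equation with positive weights. Such a hypersurface is free precisely when its jacobian ideal is Cohen--Macaulay of codimension two at every singular point (the Aleksandrov--Terao criterion). In that case the jacobian ideal is of linear type \cite{CN}, so it needs at most $\operatorname{ht}\p$ generators at each prime $\p$. Divisors with normal crossings and free hyperplane arrangements are examples.

\begin{proof}[Proof of Theorem \ref{E}]
The smooth case is trivial. Otherwise $J_f$ satisfies $(G_n)$ and $(C_{n-2})$, and the latter holds at the origin too. If $n$ is odd, then $M=0$ by Proposition \ref{scm}, and Theorem \ref{milnor}(i) gives $\chi(F_+)=\chi(F_-)$. If $n$ is even, use Theorem \ref{milnor}(ii). For an arrangement the chambers are convex cones, so $\chi(F_\pm)$ is the number of chambers on which $\pm f>0$.
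\end{proof}

For reflection arrangements the statement about chambers is clear by symmetry. For supersolvable arrangements it follows from the factorisation of the rank generating function of the poset of regions \cite{BEZ}.

\subsection{A signature theorem for projective hypersurfaces}

Let $f$ be a real form of even degree $e$ in $2m+1\ge3$ variables. It defines a hypersurface $D\subset\P^{2m}$ and two open sets $V_\pm=\{\pm f>0\}\subset\P^{2m}(\R)$.

\begin{theorem}
If $D$ is a locally quasi-homogeneous free divisor, then
\[ M(\nabla f)\cong\bigoplus_{j\in\Z}H^m\bigl(\P^{2m},\Omega^m(\log D)(j)\bigr),\qquad \sigma(f)=\chi(V_+)-\chi(V_-). \]
Only the summand with $j=-e/2$ contributes to the signature. In particular
\[ |\chi(V_+)-\chi(V_-)|\le\dim H^m\bigl(\P^{2m},\Omega^m(\log D)(-e/2)\bigr). \]
\end{theorem}

\begin{proof}
Off the origin, the cone over $D$ is locally the product of $D$ and a line. So $(G_n)$ and $(C_{2m-1})$ hold. The fibres $F_\pm$ are homotopy equivalent to double covers of $V_\pm$, and Theorem \ref{milnor}(i) gives the formula for $\sigma(f)$.

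By Proposition \ref{loccoh}, $M=H^{m+1}_\m(\mathcal Z_m)=\bigoplus_aH^m(\P^{2m},\widetilde{\mathcal Z}_m(a))$. The syzygy sheaf $\widetilde{\mathcal Z}_1$ is the vector bundle $\Omega^1(\log D)^\vee(-e)$. The map $\bigwedge^m\widetilde{\mathcal Z}_1\to\widetilde{\mathcal Z}_m$ of reflexive sheaves is an isomorphism outside the singular locus of $D$, and hence everywhere. Since $\det\Omega^1(\log D)=\mathcal O(e-2m-1)$, we obtain
\[ \widetilde{\mathcal Z}_m\cong\Omega^m(\log D)(2m+1-e-me). \]
By Remark \ref{graded}, only $a=(2m+1)(e-2)/2$ contributes to the signature. This corresponds to $j=-e/2$.
\end{proof}

For smooth $D$ the inequality is that of Petrovsky and Oleinik, see \cite{Ar}. For nodal plane curves the signature formula is that of \cite{SW}.

\section{Some open problems}

The module $M(\f)$ and the decomposition of the Euler class exist without any hypothesis on the zero locus. A topological meaning of the signature has been established here only for odd germs.

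$\bullet$ Suppose $\f$ has an isolated real zero but is not odd. By Example \ref{sharp}, the difference $\deg(\f)-\sigma(\f)$ can be non-zero. Can it be computed directly from $\M^\circ$, in the manner of an $\eta$-invariant of the link of $Z$?

$\bullet$ The top-dimensional parts of $\M^\circ$ are generically self-dual modules along subvarieties of even dimension. When does $[\M^\circ]$ split further into contributions of the individual subvarieties, and how do these compare with the contributions of the distinguished varieties in classical intersection theory?

$\bullet$ Is there a combinatorial proof that a free real arrangement has equally many positive and negative chambers?

\begin{thebibliography}{99}
\small
\bibitem{AB} D.~Arinkin, R.~Bezrukavnikov, \emph{Perverse coherent sheaves}, Mosc. Math. J. 10 (2010).
\bibitem{Ar} V.~I.~Arnold, \emph{Index of a singular point of a vector field, the Petrovskii--Oleinik inequality, and mixed Hodge structures}, Funct. Anal. Appl. 12 (1978).
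\bibitem{BW1} T.~Bachmann, K.~Wickelgren, \emph{$\mathbb A^1$-Euler classes: six functors formalisms, dualities, integrality and linear subspaces of complete intersections}, arXiv:2002.01848.
\bibitem{BW2} T.~Bachmann, K.~Wickelgren, \emph{On quadratically enriched excess and residual intersections}, arXiv:2112.05960.
\bibitem{Ba} P.~Balmer, \emph{Triangular Witt groups I: The 12-term localization exact sequence}, $K$-Theory 19 (2000).
\bibitem{BaW} P.~Balmer, C.~Walter, \emph{A Gersten--Witt spectral sequence for regular schemes}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).
\bibitem{BEZ} A.~Bj\"orner, P.~Edelman, G.~Ziegler, \emph{Hyperplane arrangements with a lattice of regions}, Discrete Comput. Geom. 5 (1990).
\bibitem{CN} F.~Calder\'on-Moreno, L.~Narv\'aez-Macarro, \emph{The module $\mathcal Df^s$ for locally quasi-homogeneous free divisors}, Compositio Math. 134 (2002).
\bibitem{CDH} B.~Calm\`es et al., \emph{Hermitian K-theory for stable $\infty$-categories II: Cobordism categories and additivity}, arXiv:2009.07224.
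\bibitem{CNT} M.~Chardin, J.~Na\'eliton, Q.~H.~Tran, \emph{Cohen--Macaulayness and canonical module of residual intersections}, Trans. Amer. Math. Soc. 372 (2019).
\bibitem{EL} D.~Eisenbud, H.~Levine, \emph{An algebraic formula for the degree of a $C^\infty$ map germ}, Ann. of Math. 106 (1977).
\bibitem{EU} D.~Eisenbud, B.~Ulrich, \emph{Duality and socle generators for residual intersections}, J. Reine Angew. Math. 756 (2019).
\bibitem{Ha} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.
\bibitem{HSV} J.~Herzog, A.~Simis, W.~Vasconcelos, \emph{Approximation complexes of blowing-up rings}, J. Algebra 74 (1982).
\bibitem{Hu} C.~Huneke, \emph{Linkage and the Koszul homology of ideals}, Amer. J. Math. 104 (1982).
\bibitem{Ka} M.~Kashiwara, \emph{Self-dual t-structure}, Publ. Res. Inst. Math. Sci. 52 (2016); arXiv:1507.03384.
\bibitem{Kh} G.~Khimshiashvili, \emph{On the local degree of a smooth mapping}, Soobshch. Akad. Nauk Gruzin. SSR 85 (1977).
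\bibitem{Mi} J.~Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Studies 61, Princeton, 1968.
\bibitem{MS} J.~Montaldi, D.~van Straten, \emph{One-forms on singular curves and the topology of real curve singularities}, Topology 29 (1990).
\bibitem{Mo} M.~Morse, \emph{Singular points of vector fields under general boundary conditions}, Amer. J. Math. 51 (1929).
\bibitem{Ra} A.~Ranicki, \emph{The algebraic theory of surgery I}, Proc. London Math. Soc. 40 (1980).
\bibitem{Ri} J.-J.~Risler, \emph{Le th\'eor\`eme des z\'eros en g\'eom\'etries alg\'ebrique et analytique r\'eelles}, Bull. Soc. Math. France 104 (1976).
\bibitem{Sa} M.~Saito, \emph{Roots of Bernstein--Sato polynomials of certain homogeneous polynomials with two-dimensional singular loci}, arXiv:1703.05741.
\bibitem{SS} G.~Scheja, U.~Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. 278/279 (1975).
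\bibitem{ScW} J.~Sch\"urmann, J.~Woolf, \emph{Witt groups of abelian categories and perverse sheaves}, arXiv:1803.06755.
\bibitem{Se} E.~Sernesi, \emph{The local cohomology of the jacobian ring}, Doc. Math. 19 (2014).
\bibitem{SW} D.~van Straten, T.~Warmt, \emph{Gorenstein-duality for one-dimensional almost complete intersections -- with an application to non-isolated real singularities}, arXiv:1104.3070.
\bibitem{Sz} Z.~Szafraniec, \emph{On the Euler characteristic of analytic and algebraic sets}, Topology 25 (1986).
\bibitem{Ul} B.~Ulrich, \emph{Artin--Nagata properties and reductions of ideals}, Contemp. Math. 159 (1994).
\end{thebibliography}

\end{document}
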